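\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=400pt,textheight=600pt]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Uniform rectifiability and elliptic operators: a short proof]
{Uniform rectifiability and Dahlberg--Kenig--Pipher operators:
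a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hofmann, Martell, Mayboroda, Toro and Zhao proved that, for a
Dahlberg--Kenig--Pipher operator in a uniform domain with Ahlfors regular
boundary, elliptic measure is an $A_\infty$ weight if and only if the boundary
is uniformly rectifiable, if and only if the domain is chord-arc. We give a
short and direct proof of the free boundary implication, which is the new
content of their theorem. Carleson norms of any size and non-symmetric
coefficients are treated at once, without compactness, extrapolation or sawtooth
domains.

There are two steps. Harnack's inequality, applied to a derivative of the Green
function, shows that where the coefficients are almost constant and there is no
exterior ball, the gradient of the Green function must grow geometrically.
Fubini's theorem then produces a large region in which the coefficients are
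almost constant and this gradient is bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Previous Results}

Quantitative absolute continuity of harmonic measure is closely tied to the
geometry of the boundary. Dahlberg \cite{Da} showed that in a Lipschitz domain
harmonic measure is an $A_\infty$ weight with respect to surface measure
$\sigma$. David and Jerison \cite{DJ}, and independently Semmes \cite{Se},
extended this to chord-arc domains. Conversely, in a uniform domain with Ahlfors
regular boundary the $A_\infty$ property implies uniform rectifiability
\cite{HMU}, and uniform rectifiability implies that the domain is chord-arc
\cite{AHMNT}. All these terms are defined in Section~\ref{sec:def}.

Now let $L=-\divg(\A\nabla)$ be an operator in a domain $\Omega\subset\RR^n$,
where the real matrix $\A$, not necessarily symmetric, satisfies
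\begin{equation}\label{eq:ell}
\A(X)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad
|\A(X)\xi\cdot\zeta|\le\Lambda|\xi||\zeta|
\qquad (X\in\Omega,\ \xi,\zeta\in\RR^n)
\end{equation}
for some $0<\lambda\le\Lambda<\infty$. The elliptic measure $\omega_L$ can be
singular even in a smooth domain \cite{CFK,MM}, so a further hypothesis is
needed. With $\delta=\dist(\cdot,\pO)$, the
\textbf{Dahlberg--Kenig--Pipher (DKP) condition} asks for finite constants
$\Lambda_1,\Lambda_2$ such that
\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=0.15cm]
\item\label{H1} $\A$ is locally Lipschitz in $\Omega$, and
$\delta|\nabla\A|\le\Lambda_1$ almost everywhere;
\item\label{H2} for all $q\in\pO$ and $0<r<\diam\pO$,
\[
\int_{B(q,r)\cap\Omega}|\nabla\A|^2\,\delta\,dY\le\Lambda_2\,r^{n-1}.
\]
\end{enumerate}
The following facts predate the theorem that concerns us here.

\begin{theorem}\label{thm:known}
Let $\Omega\subset\RR^n$, $n\ge3$, be a uniform domain with Ahlfors regular
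boundary.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1cm]
\item If $\Omega$ is chord-arc, then $\pO$ is uniformly rectifiable \cite{DJ}.
\item If $\pO$ is uniformly rectifiable, then $\Omega$ is chord-arc
\cite[Theorem~1.1]{AHMNT}.
\item If $\Omega$ is chord-arc and $\A$ satisfies \eqref{eq:ell}, \ref{H1} and
\ref{H2}, then $\omega_L\in A_\infty(\sigma)$.
\end{enumerate}
\end{theorem}

Part (c) is the theorem of Kenig and Pipher \cite{KP} combined with the method
of \cite{DJ}. For this formulation see Section~1 and the appendix of \cite{HMT}.

The converse of (c) is a free boundary problem. Hofmann, Martell and Toro
\cite{HMT} (see also \cite{CHMT}) solved it under the stronger hypothesis that
$|\nabla\A|\,dY$ is a Carleson measure, by integrating by parts to estimate the
second derivatives of the Green function. The full DKP class was settled by
Hofmann, Martell, Mayboroda, Toro and Zhao \cite{HMMTZ}. They first treat small
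Carleson norms by a compactness argument, which reduces matters to the known
theorem for constant coefficients. They then reach large norms by extrapolation
of Carleson measures. That step requires a transference of the $A_\infty$
property to sawtooth subdomains, a characterization of uniform rectifiability by
Carleson estimates for bounded harmonic functions, and a reduction to symmetric
matrices. We know of no other proof.

\subsection{Main Result and Proof Techniques}

We give a new proof of the main theorem of \cite{HMMTZ}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\RR^n$, $n\ge3$, be a uniform domain, bounded or not, with
Ahlfors regular boundary. Let $\A$ be a real matrix, not necessarily symmetric,
satisfying \eqref{eq:ell}, \ref{H1} and \ref{H2}. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0.1cm]
\item $\omega_L\in A_\infty(\sigma)$;
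\item $\pO$ is uniformly rectifiable;
\item $\Omega$ is a chord-arc domain.
\end{enumerate}
\end{theorem}

As in \cite{HMMTZ}, the implications (2)$\iff$(3)$\implies$(1) are quoted from
Theorem~\ref{thm:known}, and the task is to prove (1)$\implies$(3). For that
implication we use only textbook interior estimates and two standard estimates
for elliptic measure (Lemmas~\ref{lem:interior} and~\ref{lem:measure}). We use
no result of \cite{HMMTZ}, no theory of uniform rectifiability, and not even the
case of the Laplacian.

Here is the idea. Suppose that $u>0$ is harmonic and that $|\nabla u|$ is almost
maximal at $X$. Let $\nu$ be the direction of $\nabla u(X)$. The non-negative
harmonic function $\sup|\nabla u|-\partial_\nu u$ is small at $X$, so it is
small along every Harnack chain of bounded length starting at $X$. Along such
chains $u$ is therefore almost affine. Being positive, $u$ cannot be continued
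far in the direction $-\nu$, so there must be an exterior ball in that
direction.

Hence, if there are no exterior balls, $|\nabla u|$ is nowhere almost maximal,
and by moving from point to point we can make it grow geometrically. This is
impossible if $u\approx\delta$ on a large enough region. In
Section~\ref{sec:growth} we carry out this argument for almost constant
coefficients. In Section~\ref{sec:region} we use the $A_\infty$ and DKP
conditions to find a region where it applies, with $u$ a multiple of the Green
function. The size of the Carleson norm affects only how many scales we must
search. Section~\ref{sec:proof} combines the two steps.

Several ingredients come from earlier work. Applying the strong maximum
principle where the gradient is nearly extremal is a classical device in free
boundary theory, found in the blow-up arguments of Alt and Caffarelli \cite{AC}.
Lewis and Vogel \cite{LV}, and after them Hofmann, Le, Martell and Nystr\"om
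\cite{HLMN}, obtained geometric information from the near constancy of the
gradient of the Green function on large Whitney regions. Their arguments are the
closest to ours, but they locate those regions by a square function estimate.
Lemma~\ref{lem:F} is a version for balls of a stopping time argument used in
\cite{HLMN,HMT}, and Lemma~\ref{lem:fubini} is a packing estimate of a kind
familiar from \cite{DS}. David and Mayboroda \cite{DM} also use the DKP
condition only to know that $\A$ is almost constant on most large Whitney
regions. Our contribution is the growth argument of Section~\ref{sec:growth},
which replaces the square function estimate, together with the observation that
a single good region in each ball is enough.

\section{Preliminaries}

\subsection{Definitions}\label{sec:def}

Balls are open. We write $\sigma=\mathcal H^{n-1}|_{\pO}$, and
$\Delta(q,r)=B(q,r)\cap\pO$ for $q\in\pO$. In all the definitions below $q$
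ranges over $\pO$ and $0<r<\diam\pO$.\footnote{Some definitions in \cite{HMMTZ}
are written with $\diam\Omega$. This matters only for an unbounded domain with
bounded boundary. There the exterior corkscrew condition cannot hold for
arbitrarily large $r$, and the range has to be read as it is here and in
\cite{HMT,CHMT}.}

\begin{defn}
The boundary $\pO$ is \textbf{Ahlfors regular} if
$C_{AR}^{-1}r^{n-1}\le\sigma(\Delta(q,r))\le C_{AR}r^{n-1}$. It is
\textbf{uniformly rectifiable} if, in addition, a fixed fraction of the measure
of each $\Delta(q,r)$ lies in the image of a ball of radius $r$ in $\RR^{n-1}$
under a Lipschitz map, with a uniform bound on the Lipschitz constants.
\end{defn}

\begin{defn}
A domain $\Omega$ is \textbf{uniform}, with constants $M$ and $C_1$, if the
following two conditions hold.
\begin{itemize}[itemsep=0.1cm]
\item For all $q,r$ there is a point $X$ with $B(X,r/M)\subset B(q,r)\cap\Omega$.
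Any such $X$ is called a \textbf{corkscrew point} relative to $\Delta(q,r)$.
\item Any $X,Y\in\Omega$ are joined by a \textbf{Harnack chain}. This is a
sequence of balls $B_1,\dots,B_m\subset\Omega$ with $X\in B_1$, $Y\in B_m$,
$B_i\cap B_{i+1}\ne\emptyset$,
$C_1^{-1}\le\dist(B_i,\pO)/\diam B_i\le C_1$, and
\[
m\le M(2+\log_2^+\Pi),\qquad \Pi=\frac{|X-Y|}{\min\{\delta(X),\delta(Y)\}}.
\]
\end{itemize}
We may and do assume that $M\ge3$.
\end{defn}

\begin{defn}
The \textbf{exterior corkscrew condition} holds with constant $N$ if every set
$B(q,r)\setminus\overline\Omega$ contains a ball of radius $r/N$. A
\textbf{chord-arc domain} is a uniform domain with Ahlfors regular boundary that
satisfies this condition for some $N$.
\end{defn}

\begin{defn}\label{def:Ainfty}
We write $\omega_L\in A_\infty(\sigma)$ if there are $C_0,\theta>0$ such that,
for all $q,r$ and for $X_0$ a corkscrew point relative to $\Delta(q,r)$,
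\[
\frac{\omega_L^{X_0}(E)}{\omega_L^{X_0}(\Delta')}
\le C_0\Big(\frac{\sigma(E)}{\sigma(\Delta')}\Big)^{\theta}
\]
whenever $\Delta'=B'\cap\pO$, the ball $B'\subset B(q,r)$ is centered on $\pO$,
and $E\subset\Delta'$ is a Borel set. By Harnack's inequality, the choice of
$X_0$ affects only $C_0$.
\end{defn}

From now on $\Omega$ and $\A$ are as in Theorem~\ref{thm:main}. The
\emph{allowable constants} are $n$, $M$, $C_1$, $C_{AR}$, $\lambda$, $\Lambda$,
$\Lambda_1$, $\Lambda_2$ and, when (1) is assumed, $C_0$ and $\theta$. They are
unchanged by translations and dilations. The letter $C$ denotes a constant that
depends only on them.

\subsection{The quasihyperbolic distance}

The \emph{quasihyperbolic length} of a polygonal path $\gamma\subset\Omega$ is
$\int_\gamma ds/\delta$. Let $k(X,Y)$ be the infimum of this quantity over paths
from $X$ to $Y$. Then $k$ is a metric on $\Omega$, and we set
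\[
D(X,R)=\{Y\in\Omega:\ k(X,Y)<R\}.
\]

\begin{lemma}\label{lem:qh}
Let $X,Y\in\Omega$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1cm]
\item A path starting at $X$ with quasihyperbolic length $h$ has Euclidean
length at most $(e^h-1)\delta(X)$. Consequently, with $k=k(X,Y)$,
\[
|X-Y|\le(e^k-1)\delta(X),\qquad e^{-k}\delta(X)\le\delta(Y)\le e^k\delta(X).
\]
\item The closure of $B(X,\delta(X)/2)$ is contained in $D(X,1)$.
\item $k(X,Y)\le C_1M(2+\log_2^+\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At arc length $s$ from $X$ we have $\delta\le\delta(X)+s$. A path of Euclidean
length $\ell$ therefore has $h\ge\log(1+\ell/\delta(X))$. This gives (a), the
lower bound for $\delta(Y)$ following by symmetry. For (b), a radius of the ball
has quasihyperbolic length at most
$\int_0^{\delta(X)/2}(\delta(X)-s)^{-1}ds=\log2$. For (c), note that a segment
inside one ball of a Harnack chain has quasihyperbolic length at most $C_1$.
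\end{proof}

In particular the sets $D(X,R)$ are open. We measure the variation of the
coefficients on a set $D\subset\Omega$ by the dilation invariant quantity
\[
\E(D)=\int_D|\nabla\A|^2\,\delta^{2-n}\,dY .
\]

\subsection{Properties of solutions and elliptic measures}

Let $L^\top=-\divg(\A^\top\nabla)$. Solutions are always weak solutions. Part
(a) of the next lemma is in \cite[Theorem~8.8 and Section~8.11]{GT}, and it uses
\ref{H1}. Part (b) is Moser's Harnack inequality with a right-hand side,
\cite[Theorems~8.17 and~8.18]{GT}, with integrability exponent $2n$.

\begin{lemma}\label{lem:interior}
Let $D\subset\Omega$ be open, and let $B=B(P,\delta(P)/2)$ satisfy
$\overline B\subset D$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1cm]
\item If $L^\top u=0$ in $D$, then $u\in C^1(D)\cap W^{2,2}_{\rm loc}(D)$ and
$|\nabla u(P)|\le C\delta(P)^{-1}\sup_B|u|$.
\item If $0\le w\in W^{1,2}(B)$ and $\divg(\A^\top\nabla w)=\divg f$ in $B$,
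where $f$ is a bounded vector field, then
\[
\sup_{B(P,\delta(P)/8)}w\le C\inf_{B(P,\delta(P)/8)}w
+C\Big(\delta(P)^n\int_B|f|^{2n}\Big)^{1/(2n)}.
\]
\end{enumerate}
\end{lemma}

Let $\omega^X=\omega_L^X$, and let $G$ be the Green function of $L$. Thus
$G(X,\cdot)$ is a positive solution of $L^\top u=0$ in $\Omega\setminus\{X\}$.
The following are Bourgain's estimate and the estimate of Caffarelli, Fabes,
Mortola and Salsa \cite{CFMS}. They hold for every real matrix satisfying
\eqref{eq:ell} in every uniform domain with Ahlfors regular boundary. See
\cite[Section~2.4]{HMT} and \cite[Section~2.4]{CHMT}, and \cite{DFM} for proofs.

\begin{lemma}\label{lem:measure}
There is $C_2\ge2$, depending only on the allowable constants, such that the
following hold for $y\in\pO$ and $0<s<\diam\pO$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1cm]
\item $\omega^Y(\Delta(y,s))\ge C_2^{-1}$ for all $Y\in\Omega\cap B(y,s/C_2)$.
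\item If $C_2s<\diam\pO$, if $Y$ is a corkscrew point relative to $\Delta(y,s)$,
and if $X\in\Omega\setminus B(y,C_2s)$, then
\[
C_2^{-1}\,\omega^X(\Delta(y,s))\le s^{n-2}G(X,Y)\le C_2\,\omega^X(\Delta(y,s)).
\]
\end{enumerate}
\end{lemma}

\section{Growth of the gradient}\label{sec:growth}

This section is about interior estimates only. It uses neither elliptic measure
nor \ref{H2}.

\begin{lemma}[Growth lemma]\label{lem:growth}
For every $T\ge1$ there are $R>1$ and $\eps\in(0,1)$, depending only on $T$ and
the allowable constants, with the following property. Let $X\in\Omega$ with
$\delta(X)<\diam\pO$, and let $u$ be a positive solution of $L^\top u=0$ in
$D=D(X,R)$. Suppose that
\[
u(X)\le T\delta(X)|\nabla u(X)|\qquad\text{and}\qquad\E(D)\le\eps .
\]
Then at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1cm]
\item $|\nabla u(Y)|>(1+\eps)|\nabla u(X)|$ for some $Y\in D$;
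\item $B(X,(T+4)\delta(X))\setminus\overline\Omega$ contains a ball of radius
$\delta(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a dilation, and after multiplying $u$ by a constant, we may assume that
$\delta(X)=1$ and that $\nu=\nabla u(X)$ is a unit vector. Then $u(X)\le T$. Set
\[
R=2+C_1M\big(2+\log_2(2M(T+5))\big).
\]
We assume that (i) and (ii) both fail, and we derive a contradiction for small
$\eps$.

\smallskip\noindent\textbf{Step 1.} \emph{A path going downhill.}
Let $Z=X-(T+3)\nu$. Since (ii) fails, $B(Z,1)$ contains a point
$Z'\in\overline\Omega$. If $\delta(Z')\ge1/2$, let $Y=Z'$. Otherwise choose
$z\in\pO$ with $|z-Z'|<1/2$, and let $Y$ be a corkscrew point relative to
$\Delta(z,1/2)$. In both cases $Y\in\Omega$, $\delta(Y)\ge1/(2M)$ and
$|Y-Z|<2$. Hence $|Y-X|\le T+5$ and
\begin{equation}\label{eq:downhill}
\nu\cdot(Y-X)\le-(T+1).
\end{equation}
By Lemma~\ref{lem:qh}(c), there is a polygonal path $\gamma$ from $X$ to $Y$ of
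quasihyperbolic length less than $R-1$. By parts (a) and (b) of that lemma, its
Euclidean length is less than $e^R$, and the closure of $B(P,\delta(P)/2)$ lies
in $D$ for every $P\in\gamma$.

\smallskip\noindent\textbf{Step 2.} \emph{The gradient is almost constant on
$\gamma$.} Since (i) fails, $|\nabla u|\le1+\eps$ in $D$. The continuous
function
\[
w=1+\eps-\partial_\nu u
\]
is therefore non-negative in $D$, and $w(X)=\eps$. Differentiating the equation,
which is allowed because $u\in W^{2,2}_{\rm loc}(D)$ and $\A$ is locally
Lipschitz, we obtain
\[
\divg(\A^\top\nabla w)=\divg f,\qquad
f=(\partial_\nu\A^\top)\nabla u,\qquad |f|\le2|\nabla\A|.
\]
Let $P\in\gamma$ and $B=B(P,\delta(P)/2)$. By \ref{H1},
\[
\delta(P)^n\int_B|f|^{2n}
\le C\int_B(\delta|\nabla\A|)^{2n}\,\delta^{-n}
\le C\int_B(\delta|\nabla\A|)^{2}\,\delta^{-n}\le C\eps .
\]
So Lemma~\ref{lem:interior}(b) gives, for some $C_3\ge1$,
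\begin{equation}\label{eq:harnack}
\sup_{B(P,\delta(P)/8)}w\le C_3\big(w(P)+\eps^{1/(2n)}\big),\qquad P\in\gamma.
\end{equation}
Cut $\gamma$ into at most $10R$ consecutive arcs of quasihyperbolic length at
most $1/10$. Since $e^{1/10}-1<1/8$, an arc with initial point $P$ lies in
$B(P,\delta(P)/8)$. Starting from $w(X)=\eps\le\eps^{1/(2n)}$ and applying
\eqref{eq:harnack} to each arc in turn, we find that
$w\le(2C_3)^{10R}\eps^{1/(2n)}$ on $\gamma$. It follows that on $\gamma$
\[
|\nabla u-\nu|^2\le(1+\eps)^2+1-2\partial_\nu u=\eps^2+2w
\le3(2C_3)^{10R}\eps^{1/(2n)}.
\]
We choose $\eps$ so that the right-hand side equals $e^{-2R}$.

\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.}
Integrate $\nabla u$ along $\gamma$ and use \eqref{eq:downhill}:
\[
u(Y)\le u(X)+\nu\cdot(Y-X)+\int_\gamma|\nabla u-\nu|\,ds<T-(T+1)+1=0 .
\]
This contradicts the positivity of $u$.
\end{proof}

When $u$ is comparable to $\delta$, alternative (i) can occur only a bounded
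number of times in a row.

\begin{prop}\label{prop:ball}
For every $K\ge1$ there are $R_*>1$ and $\eps\in(0,1)$, depending only on $K$
and the allowable constants, with the following property. Let $X\in\Omega$ with
$e^{R_*}\delta(X)<\diam\pO$, and let $L^\top u=0$ in $D=D(X,R_*)$. Suppose that
\begin{equation}\label{eq:good}
K^{-1}\delta\le u\le K\delta\ \text{ in }D,\qquad\text{and}\qquad\E(D)\le\eps .
\end{equation}
Then $B(X,e^{R_*}\delta(X))\setminus\overline\Omega$ contains a ball of radius
$e^{-R_*}\delta(X)$.
\end{prop}

\begin{proof}
Let $R$ and $\eps$ be given by Lemma~\ref{lem:growth} for $T=2K^2$. Whatever the
value of $R_*$, Lemmas~\ref{lem:qh}(b) and~\ref{lem:interior}(a) give
\begin{equation}\label{eq:upper}
|\nabla u|\le C_4K\quad\text{in }D(X,R_*-1),
\end{equation}
where $C_4$ depends only on the allowable constants. Let $J$ be the least
positive integer with $(1+\eps)^J>2C_4K^2$, and set
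\[
R_*=\log T+JR+\log(T+5).
\]
We try to construct points $Y_0,\dots,Y_J$ such that
\begin{equation}\label{eq:iter}
k(X,Y_j)\le\log T+jR,\qquad|\nabla u(Y_j)|\ge\frac{(1+\eps)^j}{2K}.
\end{equation}

To find $Y_0$, take $\hat x\in\pO$ with $|X-\hat x|=\delta(X)$, and put
$X'=\hat x+(X-\hat x)/T$. On the segment $[X,X']$ we have
$\delta=|\cdot-\hat x|$, so its quasihyperbolic length is $\log T$. Its
Euclidean length is less than $\delta(X)$, while
\[
u(X)-u(X')\ge\frac{\delta(X)}K-\frac{K\delta(X)}T=\frac{\delta(X)}{2K}.
\]
The mean value theorem gives a point $Y_0$ of the segment with
$|\nabla u(Y_0)|\ge1/(2K)$.

Suppose that $Y_j$ has been found for some $j<J$. Then $D(Y_j,R)\subset D$,
$\delta(Y_j)\le e^{R_*}\delta(X)<\diam\pO$, and
\[
u(Y_j)\le K\delta(Y_j)\le T\delta(Y_j)|\nabla u(Y_j)|.
\]
So Lemma~\ref{lem:growth} applies at $Y_j$. If alternative (i) holds, it
provides $Y_{j+1}$.

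However, $Y_J$ cannot exist. It would lie in $D(X,R_*-1)$, and \eqref{eq:iter}
would contradict \eqref{eq:upper}. Hence alternative (ii) holds at $Y_j$ for
some $j<J$. Write $k=k(X,Y_j)$, so that $(T+5)e^k\le e^{R_*}$. By
Lemma~\ref{lem:qh}(a), the ball given by (ii) has radius
$\delta(Y_j)\ge e^{-R_*}\delta(X)$, and it is contained in
\[
B\big(Y_j,(T+4)\delta(Y_j)\big)\subset B\big(X,(T+5)e^k\delta(X)\big)
\subset B\big(X,e^{R_*}\delta(X)\big).\qedhere
\]
\end{proof}

\section{Selection of a good region}\label{sec:region}

We now show that \eqref{eq:good} can be arranged inside every ball centered on
the boundary. The order of the quantifiers is the essential point: $K$ does not
depend on $R_*$ or on $\eps$.

\begin{prop}\label{prop:region}
Assume that $\omega_L\in A_\infty(\sigma)$. There is $K\ge1$, depending only on
the allowable constants, with the following property. Given $R_*>1$ and
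$\eps\in(0,1)$, there is $c_*>0$, depending only on $R_*$, $\eps$ and the
allowable constants, such that for all $q\in\pO$ and $0<r<\diam\pO$ we can find
$X\in\Omega$ with
\[
\delta(X)\ge c_*r,\qquad B(X,e^{R_*}\delta(X))\subset B(q,r),
\]
and a solution of $L^\top u=0$ in $D=D(X,R_*)$ satisfying \eqref{eq:good}.
\end{prop}

By translating and dilating we may assume that $q=0$ and $r=1$, so that
$\diam\pO>1$. For the rest of this section fix a corkscrew point $X_0$ relative
to $\Delta(0,1)$, and put
\[
\omega=\omega^{X_0},\qquad u=G(X_0,\cdot),\qquad a=\frac1{MC_2}\le\frac16 .
\]
Since $\delta(X_0)\ge1/M=C_2a$, Lemma~\ref{lem:measure}(b) applies with pole
$X_0$ to every surface ball of radius $s\le a$. Definition~\ref{def:Ainfty} with
$\Delta'=\Delta(0,1)$ gives
\begin{equation}\label{eq:Ainfty}
\omega(E)\le C\sigma(E)^\theta\qquad\text{for every Borel set }E\subset\Delta(0,1).
\end{equation}

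\begin{lemma}\label{lem:F}
There are constants $c_1>0$ and $K\ge1$, depending only on the allowable
constants, and a Borel set $F\subset\Delta(0,a)$ with $\sigma(F)\ge c_1$, such
that
\[
K^{-1}\delta(Y)\le u(Y)\le K\delta(Y)
\]
for every $Y\in\Omega$ with $\delta(Y)\le a/3$ and $\dist(Y,F)<2\delta(Y)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:measure}(a) at a corkscrew point relative to
$\Delta(0,a/C_2)$, and join that point to $X_0$ by a Harnack chain. This gives
$\omega(\Delta(0,a))\ge c_0$, where $c_0>0$ depends only on the allowable
constants. For $\Theta>1$ define
\begin{align*}
E_+&=\{y\in\Delta(0,a):\ \omega(\Delta(y,s))>\Theta\,\sigma(\Delta(y,s))
\text{ for some }0<s\le a\},\\
E_-&=\{y\in\Delta(0,a):\ \sigma(\Delta(y,s))>\Theta\,\omega(\Delta(y,s))
\text{ for some }0<s\le a\}.
\end{align*}
These are Borel sets, because the measure of $\Delta(y,s)$ is lower
semicontinuous in $y$ and left continuous in $s$, so that rational $s$ suffice.
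All the surface balls involved lie in $\Delta(0,1)$, where both measures have
mass at most $C$. Besicovitch's covering theorem therefore gives
\[
\sigma(E_+)\le C\Theta^{-1},\qquad\omega(E_-)\le C\Theta^{-1}.
\]
By \eqref{eq:Ainfty}, also $\omega(E_+)\le C\Theta^{-\theta}$. Fix $\Theta$,
depending only on the allowable constants, so large that
$\omega(E_+\cup E_-)\le c_0/2$, and let $F=\Delta(0,a)\setminus(E_+\cup E_-)$.
Then $\omega(F)\ge c_0/2$, and a second use of \eqref{eq:Ainfty} gives
$\sigma(F)\ge c_1$.

Now let $Y$ be as in the statement. Choose $y\in F$ with $|Y-y|<2\delta(Y)$, and
let $s=3\delta(Y)\le a$. Then $B(Y,s/3)\subset B(y,s)\cap\Omega$, so $Y$ is a
corkscrew point relative to $\Delta(y,s)$. By Lemma~\ref{lem:measure}(b), the
definition of $F$, and Ahlfors regularity,
\[
u(Y)\approx s^{2-n}\omega(\Delta(y,s))\approx s^{2-n}\sigma(\Delta(y,s))
\approx\delta(Y),
\]
with constants that depend only on the allowable constants.
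\end{proof}

We need a ball in which $F$ is almost dense in $\pO$ and $\A$ is almost constant
away from $\pO$. Both requirements are captured by the single measure
\[
d\mu=\mathbf 1_{\Delta(0,1)}\,d\sigma
+\mathbf 1_{B(0,1)\cap\Omega}\,|\nabla\A|^2\delta\,dY .
\]
By Ahlfors regularity and \ref{H2}, $\mu(\RR^n)\le C_{AR}+\Lambda_2$.

\begin{lemma}\label{lem:fubini}
Given $\eta,\tau\in(0,1)$, there is $t_0\in(0,a)$, depending only on $\eta$,
$\tau$ and the allowable constants, such that for some $x\in F$ and
$t\in[t_0,a]$ the set
\[
S(x,t)=\{Y\in B(x,t):\ \dist(Y,F)>\eta t\}
\]
satisfies $\mu(S(x,t))\le\tau t^{n-1}$.
\end{lemma}

\begin{proof}
Let $\rho(Y)=\dist(Y,F)$. If $x\in F$ and $Y\in S(x,t)$, then $x\in B(Y,t)$ and
$\rho(Y)<t<\rho(Y)/\eta$. Moreover $\sigma(B(Y,t))\le Ct^{n-1}$ for all
$Y\in\RR^n$ and $t\le a$. By Fubini's theorem,
\[
\int_F\int_0^a\frac{\mu(S(x,t))}{t^{n-1}}\,\frac{dt}t\,d\sigma(x)
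\le C\int_{\{\rho>0\}}\int_{\rho(Y)}^{\rho(Y)/\eta}\frac{dt}t\,d\mu(Y)
\le C\log\frac1\eta .
\]
If the conclusion fails, the left-hand side is at least $c_1\tau\log(a/t_0)$.
This is impossible for $t_0=a\,\eta^{2C/(c_1\tau)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:region}]
Let $K$ and $F$ be as in Lemma~\ref{lem:F}. Given $R_*$ and $\eps$, apply
Lemma~\ref{lem:fubini} with
\[
\eta=\frac{e^{-2R_*}}{6M},\qquad
\tau=\eta^{n-1}\min\Big\{\eps,\frac1{2C_{AR}}\Big\}.
\]
We obtain $x\in F$ and $t\in[t_0,a]$. Write $S=S(x,t)$, and note that
$S\subset B(x,t)\subset B(0,1)$. Put $s=e^{-R_*}t/3$, let $X$ be a corkscrew
point relative to $\Delta(x,s)$, and let $D=D(X,R_*)$. We have
$s/M\le\delta(X)\le|X-x|<s$, so Lemma~\ref{lem:qh}(a) gives
\begin{equation}\label{eq:D}
2\eta t\le\delta(Y)\le|Y-x|<t/3\qquad\text{for every }Y\in D.
\end{equation}
In particular $\delta(X)\ge c_*:=2\eta t_0$. Also
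$B(X,e^{R_*}\delta(X))\subset B(x,s+t/3)\subset B(0,1)$. Since $\delta<a/3$ on
$D$, the pole $X_0$ is not in $D$, and so $L^\top u=0$ in $D$. It remains to
check \eqref{eq:good}.

Because $\dist(\cdot,F)\ge\delta$, \eqref{eq:D} shows that $D\subset S$. Hence
\[
\E(D)\le(\eta t)^{1-n}\int_D|\nabla\A|^2\delta\,dY
\le(\eta t)^{1-n}\mu(S)\le\eps .
\]

Next, suppose that some $Y\in D$ has $\dist(Y,F)\ge2\delta(Y)$. Take
$\hat y\in\pO$ with $|Y-\hat y|=\delta(Y)$. By \eqref{eq:D},
$\dist(\hat y,F)\ge\delta(Y)\ge2\eta t$ and $|\hat y-x|<2t/3$. Therefore
$\Delta(\hat y,\eta t)\subset S$, and
\[
\mu(S)\ge\sigma(\Delta(\hat y,\eta t))\ge C_{AR}^{-1}(\eta t)^{n-1}>\tau t^{n-1},
\]
contrary to the choice of $x$ and $t$. Thus every $Y\in D$ has
$\dist(Y,F)<2\delta(Y)$, as well as $\delta(Y)<a/3$. Lemma~\ref{lem:F} now gives
$K^{-1}\delta\le u\le K\delta$ in $D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

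Assume (1). Take $K$ from Proposition~\ref{prop:region}, then $R_*$ and $\eps$
from Proposition~\ref{prop:ball}, and then $c_*$ from
Proposition~\ref{prop:region}. All four depend only on the allowable constants.

Let $q\in\pO$ and $0<r<\diam\pO$, and let $X$ and $u$ be given by
Proposition~\ref{prop:region}. Since $B(X,e^{R_*}\delta(X))\subset B(q,r)$, we
have $e^{R_*}\delta(X)\le r<\diam\pO$, so Proposition~\ref{prop:ball} applies.
It shows that $B(q,r)\setminus\overline\Omega$ contains a ball of radius
$e^{-R_*}\delta(X)\ge e^{-R_*}c_*r$. Hence $\Omega$ satisfies the exterior
corkscrew condition with constant $N=e^{R_*}/c_*$, and (3) holds.

The implications (3)$\implies$(2), (2)$\implies$(3) and (3)$\implies$(1) are
parts (a), (b) and (c) of Theorem~\ref{thm:known}. \qed

\begin{remark}
The proof of (1)$\implies$(3) is effective, in that $N$ can be computed from the
allowable constants and those in Lemmas~\ref{lem:interior}
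and~\ref{lem:measure}. It is also local. To produce an exterior ball in
$B(q,r)$, we used \ref{H2} for that one ball only, and the $A_\infty$ inequality
only with $\Delta'=\Delta(q,r)$. The Carleson norm $\Lambda_2$ enters only
through the value of $t_0$ in Lemma~\ref{lem:fubini}, which is why small and
large norms need no separate treatment.
\end{remark}

\end{document}
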